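# The Kupka–Smale theorem for coupled cell networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Kupka–Smale theorem for networks of ODEs with identical nodes and couplings. On every strongly connected network, a generic admissible vector field has only hyperbolic equilibria and periodic orbits, and every connecting orbit is transverse within its synchrony space. On an arbitrary network there is a single obstruction: two independent parts of the network running time-shifted copies of the same motion. We deduce a combinatorial classification of the networks on which hyperbolicity is generic. This proves Stewart's conjecture on generic hyperbolicity, after a necessary correction to his list of exceptions.

## 1. Introduction

### 1.1 The problem and previous results

The theory of synchrony and phase patterns in networks [GST, GRW, St] assumes that the orbits concerned are hyperbolic. For unconstrained ODEs this assumption is generic, by the Kupka–Smale theorem [K, Sm]. The classical proof fails for networks, because identical nodes must be perturbed identically. The best previous results that I know are these.

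- Field [F] proved an equivariant Kupka–Smale theorem. It does not cover networks, since equivariant perturbations need not be admissible.
- For networks with no identical nodes, Joly [J] proved generic hyperbolicity of equilibria. Percie du Sert [P] proved the Kupka–Smale theorem for such networks when they are strongly connected.
- Josić and Török [JT] observed that a periodic orbit oscillating on two source components is never hyperbolic.
- Stewart [St, §1.6] conjectured that hyperbolicity is generic for all networks outside the Josić–Török class, and treated networks with at most two nodes. He reduced the Rigidity Conjectures to a statement of Kupka–Smale type and singled this out as the remaining problem.
- Joly and Percie du Sert [JP] proved that, generically, all synchrony patterns of all solutions are balanced. This settles the Rigid Synchrony and Full Oscillation Conjectures by another route.

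Here we solve the Kupka–Smale problem itself.

### 1.2 Setting

Fix a finite set of *types*. A type $a$ comes with a product $Z_a=P_{a,0}\times\dots\times P_{a,k}$ of Euclidean spaces of positive dimension. It also comes with a group $\Gamma_a$ that permutes equal factors and fixes slot $0$.

A *network* $G$ is a finite set of nodes. Each node $c$ has a type $a$, a state space $P_c=P_{a,0}$, and input nodes $c_1,\dots,c_k$ with $P_{c_j}=P_{a,j}$. Repeated inputs and self-loops are allowed. Put $c_0=c$, $P^G=\prod_cP_c$ and
$$\pi_c\xi=(\xi_{c_0},\dots,\xi_{c_k})\in Z_a .$$
The *input point* $[\pi_c\xi]$ is the class of $\pi_c\xi$ in $\bigsqcup_a Z_a/\Gamma_a$.

A *law* $f$ is a family of $\Gamma_a$-invariant maps $Z_a\to P_{a,0}$. It defines on each network the vector field $f^G$ with components $f\circ\pi_c$. These are exactly the admissible vector fields of [GST] and [St, §4], when the types are the input classes and the $\Gamma_a$ are the vertex groups. The space of $C^r$ laws carries the compact-open $C^r$ topology. *Generic* means belonging to a residual set.

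A *colouring* is a partition of the nodes into classes with equal state spaces. Its *polydiagonal* is the subspace on which nodes of equal colour have equal states. It is *balanced* if nodes of equal colour have the same type $a$ and the same input colours up to $\Gamma_a$. Its polydiagonal is then invariant for every law, and is called a *synchrony space*.

For a solution $x$, let $\Delta(x)$ be the intersection of the synchrony spaces containing $x(0)$. A *critical element* is an equilibrium or a nonconstant periodic orbit. A *connecting solution* is a solution in $W^u(\gamma^-)\cap W^s(\gamma^+)$, where $\gamma^\pm$ are hyperbolic critical elements. It is *relatively transverse* if $W^u(\gamma^-)\cap\Delta(x)$ and $W^s(\gamma^+)\cap\Delta(x)$ are transverse in $\Delta(x)$ along $x$.

A node $d$ is *upstream* of $c$ if there is a directed path, possibly trivial, from $d$ to $c$. *Component* means strongly connected component. A set of nodes is *input-closed* if it contains the inputs of its nodes. Such a set is itself a network.

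### 1.3 Results

Write $S_\theta w=w(\cdot+\theta)$. A node $c$ is *steady* for a solution $x$ if $x_c$ is constant, and *moving* otherwise.

**Definition.** A *pacemaker* of $x$ is a component that contains a moving node and has no moving node upstream outside itself. Distinct pacemakers $C,C'$ are *twins* if $x_c=S_\theta x_d$ for some $\theta\in\mathbb R$ and some moving $c\in C$, $d\in C'$.

**Theorem A.** *For a generic $C^\infty$ law, the following hold on every network.*

*(a) Every equilibrium is hyperbolic.*

*(b) For a periodic orbit the following are equivalent: it is hyperbolic; it has exactly one pacemaker; it has no twin pacemakers.*

*(c) Every connecting solution without twin pacemakers is relatively transverse.*

Hyperbolicity is meant in the whole of $P^G$, including the directions that break synchrony.

A *twin pair* in $G$ consists of two components $C_1,C_2$, neither upstream of the other, and a balanced colouring of the set $U$ of nodes upstream of $C_1\cup C_2$. We require that $C_1$ and $C_2$ carry the same set of colours, and that no other node of $U$ carries any of these colours. The *dimension* of the pair is the sum, over these colours, of the dimensions of their state spaces.

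**Theorem B.** *Let $G$ be a network and let $1\le r\le\infty$.*

*(i) If $G$ has no twin pair of dimension at least $2$, then for a generic $C^r$ law all critical elements are hyperbolic.*

*(ii) Otherwise there is a nonempty open set of $C^r$ laws with a nonhyperbolic periodic orbit.*

*(iii) If $G$ has no twin pair at all, then for a generic $C^r$ law all connecting solutions are also relatively transverse.*

**Corollary.** *On every strongly connected network, and on every network whose nodes have distinct types, a generic $C^r$ law has only hyperbolic critical elements and relatively transverse connecting solutions.*

The true exceptions differ from the conjectured ones in both directions. One node driving two identical uncoupled planar nodes has a single source component, but falls under (ii). A network whose nodes have distinct types falls under (i), however many source components it has. Section 8 shows that neither restriction in Theorem A(c) can be removed.

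The proof has two main new ingredients. For periodic orbits, we add a consensus coupling that leaves the orbit unchanged. When the coupling is strong it contracts every nontrivial direction on the moving nodes, and analyticity then gives hyperbolicity when it is weak. For connecting orbits, we lift the adjoint equation to an infinite network of time translates and argue by descent.

## 2. Genericity tools

Let $\mathcal F$ be the separable Fréchet space of smooth laws. Averaging and bump functions give the following.

**(F)** Let $h$ be a smooth germ at $z\in Z_a$ with values in $P_{a,0}$. There is a law, supported arbitrarily near $\Gamma_az$, that equals near $z$ the average of $h$ over the stabiliser of $z$. In particular, near $z$ it equals $h$ on the fixed space of that stabiliser.

Let $\Phi$ map an open subset of $\mathcal F\times\mathbb R^p$ to $\mathbb R^q$. Call $\Phi$ *regular* if, for all $g_1,\dots,g_m\in\mathcal F$, the expression $\Phi(f+\sum s_ig_i,\xi)$ is smooth in $(s,\xi)$, and it and its derivatives are continuous in $(f,s,\xi)$. Flows $\phi_f^t(\xi)$ are regular, as are polynomials in the derivatives of $f$.

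**Lemma 1.** *Let $\Phi$ be regular. For generic $f$, at every zero of $\Phi(f,\cdot)$ we have*
$$\operatorname{im}D_f\Phi\subset\operatorname{im}D_\xi\Phi .$$
*In particular, $\operatorname{rank}D_f\Phi\le p$ there.*

*Proof.* Suppose that the total derivative $D\Phi$ is onto at $(f_0,\xi_0)$. Choose $g_1,\dots,g_m$, an open set $\mathcal U\ni f_0$ and a closed ball $B$ about $\xi_0$ such that $\operatorname{im}D_\xi\Phi$ and the vectors $D_f\Phi\,g_i$ span $\mathbb R^q$ on $\mathcal U\times B'$, for a slightly larger open ball $B'$.

Consider the $f\in\mathcal U$ having a zero in $B$ at which $D_\xi\Phi$ is not onto. They form a closed subset of $\mathcal U$. It has empty interior, by the parametric transversality theorem applied to $f+\sum s_ig_i$. Countably many sets $\mathcal U\times\operatorname{int}B$ cover all such $(f_0,\xi_0)$. So, for generic $f$, the map $D_\xi\Phi$ is onto at every zero where $D\Phi$ is onto.

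Apply this to $\rho\circ\Phi$ for every coordinate projection $\rho$ of $\mathbb R^q$. At a zero of $\Phi$, choose $\rho$ that maps $\operatorname{im}D\Phi$ isomorphically onto its target. Then $\rho D_\xi\Phi$ is onto, so $\operatorname{im}D_\xi\Phi=\operatorname{im}D\Phi$. ∎

**Lemma 2.** *Let $\Phi$ be regular with $p=q$, and let $\mathcal H$ be relatively open in $\Phi^{-1}(0)$. For generic $f$, every zero $(f,\xi)\in\overline{\mathcal H}$ at which $D_\xi\Phi$ is invertible lies in $\mathcal H$.*

*Proof.* By the implicit function theorem, the zeros with $D_\xi\Phi$ invertible are covered by countably many continuous graphs $\{(f,\xi_i(f)):f\in\mathcal U_i\}$, each open in $\Phi^{-1}(0)$. Discard the boundaries of the open sets $\{f\in\mathcal U_i:(f,\xi_i(f))\in\mathcal H\}$. ∎

There are countably many networks, and we apply these lemmas only to countably many maps. In Sections 3–6, $f$ lies in the intersection of all the resulting residual sets.

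## 3. Synchrony and equilibria

The next result is due to Joly and Percie du Sert [JP]. We need it for smooth laws on all networks at once, so we include a short proof. The proof uses Stewart's induced equation [St, §5].

**Proposition 3.** *Let $x$ be a solution on an open interval $J$. The colouring defined by "$x_c=x_d$ on $J$" is balanced, and the nodes that are constant on $J$ form an input-closed set.*

*Proof.* The *pattern* of a point $\xi$ is the colouring defined by $\xi_c=\xi_d$. Nodes of different colours have different input points, since slot $0$ is fixed. The pattern is balanced exactly when nodes of the same colour have the same input point.

First let $\xi$ be an equilibrium, and let $\Delta$ be the polydiagonal of its pattern. Consider $\Phi(h,\eta)=h^G(\eta)$ for $\eta\in\Delta$. If the pattern is unbalanced, (F) gives $\operatorname{rank}D_f\Phi>\dim\Delta$, contrary to Lemma 1. So equilibria have balanced patterns, on every network.

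In general, choose a subinterval $J'$ on which the pattern of $x(t)$ and the set $\Sigma=\{c:\dot x_c(t)=0\}$ are independent of $t$. This only requires avoiding the boundaries of finitely many closed sets. Let $\Delta$ be the corresponding polydiagonal, and put $\xi=x(t_0)$ for some $t_0\in J'$.

The set $\Sigma$ is a union of colours. Choose a set $R$ containing one node of each remaining colour. For a law $h$, let $F_h$ be the vector field on $\Delta$ with component $0$ on $\Sigma$ and component $h\circ\pi_r$ on the colour of $r\in R$. For a node $d$, put
$$e_h=h\circ\pi_d-(F_h)_d,\qquad \Phi(h,\eta)=\big((F_h^{\,j}e_h)(\eta)\big)_{0\le j\le\dim\Delta},$$
where $F_h$ acts as a derivation. On $J'$, the curve $x$ is an integral curve of $F_f$ along which $e_f$ vanishes. Hence $\Phi(f,\xi)=0$. We claim that
$$\pi_d\dot x(t_0)\ne0\quad\Longrightarrow\quad[\pi_d\xi]=[\pi_r\xi]\ \text{ for some } r\in R.\tag{1}$$

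Suppose not. A perturbation $g$ supported near $[\pi_d\xi]$ does not change $F_f$ near $\xi$. So $D_f\Phi\,g$ is the jet of $t\mapsto g(\pi_dx(t))$ at $t_0$. The curve $\pi_dx$ is immersed at $t_0$, and on $J'$ it lies in the fixed space of the stabiliser of $\pi_d\xi$. By (F) the jet is arbitrary. Thus $\operatorname{rank}D_f\Phi>\dim\Delta$, contrary to Lemma 1.

In (1), $r$ must have the colour of $d$. Taking $d\in\Sigma$ therefore shows that $\Sigma$ is input-closed. The network $\Sigma$ is at an equilibrium, so the pattern is balanced on $\Sigma$. Taking $d\notin\Sigma$ shows that it is balanced on the other colours too. By uniqueness of solutions, $x$ lies in $\Delta$ and is constant on $\Sigma$ throughout $J$. ∎

*Proof of Theorem A(a).* Let $\xi$ be an equilibrium and $\Delta$ the synchrony space of its pattern. Regard $\Phi(h,\eta)=h^G(\eta)$ as a map from $\mathcal F\times\Delta$ to $\Delta$. By (F), $D_f\Phi$ is onto at $\xi$. By Lemma 1, $D_\xi\Phi$ is invertible.

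By (F), there is a law $g$ with $g(z)=z_0-\xi_c$ near each $\pi_c\xi$. Then $g^G(\xi)=0$ and $Dg^G(\xi)=\mathrm{Id}$. So $\xi$ is a hyperbolic equilibrium of $f+sg$ for all small $s\neq0$. Apply Lemma 2, with $\mathcal H$ the set of zeros that are hyperbolic in $P^G$. ∎

## 4. Waveforms and localised perturbations

### 4.1 Waveform networks

A *waveform* is a function $x_c$, where $x$ is a solution for $f$, defined on all of $\mathbb R$, on some network. Translates of waveforms are waveforms. Apply Proposition 3 to disjoint unions of networks, as in the doubling trick of [GRW]. This gives three facts.

- Two waveforms that agree on an interval are equal.
- A waveform $w$ has a well-defined type and an input tuple $z_w=(w_0,\dots,w_k)$ of waveforms, with $w_0=w$. The tuple is unique up to the group of that type, and $\dot w=f(z_w)$.
- A waveform that is constant on an interval is constant, and so are its inputs.

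In particular, every node downstream of a moving node is moving.

A finite input-closed set $\Omega$ of waveforms is thus a network. It has the *tautological solution* $X_w(t)=w(t)$. If $x$ is a solution on $G$ with all $x_c\in\Omega$, define
$$\iota:P^\Omega\to P^G,\qquad(\iota\xi)_c=\xi_{x_c}.$$
Then $\iota X=x$, and $g^G\circ\iota=\iota\circ g^\Omega$ for *every* law $g$.

For a pacemaker $C$ of $x$, put
$$W_C=\{x_c:c\in C\},\qquad\Lambda_C=\{\theta:S_\theta W_C=W_C\}.$$
The group $\Lambda_C$ permutes a finite set of nonconstant continuous functions, so it is discrete. It is nontrivial exactly when $x|_C$ is periodic. In that case we call $C$ *periodic*.

**Lemma 4.** *Suppose that $x$ has no twin pacemakers and that $x_c=S_\theta x_d$. Then $\theta\in\Lambda_C$ for every pacemaker $C$ upstream of $c$.*

*Proof.* Let $e\in C$. Following inputs upstream gives $x_e=S_\theta x_{e'}$ for some moving node $e'$. Let $C'$ be a pacemaker upstream of $e'$. The nonconstant waveforms upstream of $x_e$ are exactly those in $W_C$, so $S_\theta W_{C'}\subset W_C$. There are no twins, so $C'=C$. Since $W_C$ is finite, $S_\theta W_C=W_C$. ∎

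### 4.2 Localised perturbations

The next lemma plays the role of the injectivity lemmas used in transversality proofs for PDEs, for example in [BJR].

**Lemma 5.** *Let $w,u$ be waveforms, with $w$ nonconstant. For all $t$ outside a meagre set, $\dot w(t)\ne0$ and, for every $s\in\mathbb R$,*
$$[z_u(s)]=[z_w(t)]\quad\Longrightarrow\quad S_su=S_tw .$$

*Proof.* Discard the zero set of $\dot w$, which is nowhere dense. For each compact interval $K$ with rational endpoints, also discard the boundary of the closed set $B_K=\{t:[z_w(t)]\in[z_u(K)]\}$.

Suppose that $t$ remains and $[z_u(s)]=[z_w(t)]$. Then $\dot u(s)=\dot w(t)\ne0$. Choose $K$, with $s$ in its interior, on which some coordinate $\dot u^i$ does not vanish. Then $t$ is interior to $B_K$.

So for $t'$ near $t$ we have $[z_w(t')]=[z_u(\kappa(t'))]$, where $\kappa=(u^i|_K)^{-1}\circ w^i$ is smooth. This gives both $w=u\circ\kappa$ and $\dot w=\dot u\circ\kappa$. Hence $\kappa'=1$. Thus $S_su$ and $S_tw$ agree on an interval, and so everywhere. ∎

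**Lemma 6.** *Let $w$ be a nonconstant waveform. Let $x$ be a periodic or a connecting solution, and in the second case assume that $w$ is not periodic. For $t_0$ outside a meagre set, every sufficiently small open interval $I\ni t_0$ has the following properties.*

*(α) For every smooth $b$ compactly supported in $I$, there is a law $g$ with $g(z_w(t))=b(t)$ on $I$.*

*(β) Let $B(t)$ be a smooth family of linear maps, compactly supported in $I$ and invariant under the permutations that fix the tuple $z_w$. If $B(t)\dot z_w(t)=0$, there is a law $g$ with $g(z_w(t))=0$ and $Dg(z_w(t))=B(t)$ on $I$.*

*In both cases $g$ vanishes near $\pi_cx(s)$ unless $S_sx_c=S_tw$ for some $t\in I$. In the connecting case, $g$ also vanishes near all input points of $\gamma^\pm$.*

*Proof.* Choose $t_0$ so that Lemma 5 applies to every waveform $u$ of $x$ and, in the connecting case, of a solution on each of $\gamma^\pm$. Require also that distinct entries of $z_w$ take distinct values at $t_0$. Then the stabiliser $\Gamma_*$ of $z_*=z_w(t_0)$ fixes the whole curve $z_w$. In the connecting case, $[z_*]$ is not an input point of $\gamma^\pm$, because $w$ is not periodic.

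Let $I_1\ni t_0$ be an open interval on which some $\dot w^i$ does not vanish. We claim that every sufficiently small ball $D$ about $z_*$ satisfies
$$[\pi_cx(s)]\in[D]\quad\Longrightarrow\quad S_sx_c=S_tw\ \text{ for some }t\in I_1 .\tag{2}$$
Otherwise there are $c$ and times $s_n$ violating the conclusion, with $[\pi_cx(s_n)]\to[z_*]$. In the periodic case we may take the $s_n$ bounded. In the connecting case they are bounded, because $[z_*]$ is not an input point of $\gamma^\pm$. So we may assume $s_n\to s$. Lemma 5 gives $S_sx_c=S_{t_0}w$. Then $S_{s_n}x_c=S_{t_0+s_n-s}w$, a contradiction.

Shrink $D$ so that it misses its translates by permutations outside $\Gamma_*$ and, in the connecting case, the input points of $\gamma^\pm$. Shrink it further so that
$$\vartheta(z)=(w^i|_{I_1})^{-1}(z_0^i)$$
is defined on $D$. Let $\varrho$ be a radial bump function supported in $D$ and equal to $1$ near $z_*$. Take $I\subset I_1$ so small that $\varrho=1$ near $z_w(I)$. Put
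$$g(z)=\varrho(z)\Big(b(\vartheta(z))+B(\vartheta(z))\big(z-z_w(\vartheta(z))\big)\Big),$$
with $B=0$ in case (α) and $b=0$ in case (β).

This function is $\Gamma_*$-invariant. Extend it invariantly to the translates of $D$, and by zero elsewhere. Since $\vartheta(z_w(t))=t$ and $B\dot z_w=0$, it has the required values and derivative. If $\pi_cx(s)\in\operatorname{supp}g$, then the time $t$ in (2) is the value of $\vartheta$ there, so $t\in I$. ∎

## 5. Periodic orbits: proof of Theorem A(b)

### 5.1 Two pacemakers prevent hyperbolicity

This is the argument of [JT], and it holds for every law. The variational equation is block triangular, with one diagonal block for each component. If $C$ is a pacemaker, then $\dot x|_C$ is a nonzero periodic solution of its block. Two pacemakers therefore give the multiplier $1$ twice.

### 5.2 One pacemaker implies hyperbolicity

Let $x$ have period $T$ and exactly one pacemaker $C$. Choose the time origin so that some scalar coordinate of $x$ has a rational value and a nonzero derivative at $0$. Write $\Lambda_C=\tau\mathbb Z$ with $\tau>0$, so that $T=N\tau$ for an integer $N$.

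Consider the finite waveform network
$$\Omega=\{S_{k\tau}x_c:c\in G,\ k\in\mathbb Z\},$$
a version of the completion in [GRW]. The map $(\sigma\xi)_w=\xi_{S_\tau w}$ commutes with every $g^\Omega$. It satisfies $\sigma^N=\mathrm{Id}$ and $X(t+\tau)=\sigma X(t)$. So $(f,X(0),\tau)$ is a zero of
$$\Phi(h,\xi,t)=\phi_h^t(\xi)-\sigma\xi,\qquad \xi\in P^\Omega,\ t>0 .$$

Choose $t_0\in I\subset(0,\tau)$ so that Lemma 6 applies to $x$ and to every nonconstant $w\in\Omega$, and so that none of their derivatives $\dot w$ vanishes on $I$.

Suppose that $S_su=S_tw$, where $u,w\in\Omega$ are nonconstant, $s\in[0,\tau]$ and $t\in I$. Lemma 4 gives $s-t\in\tau\mathbb Z$. Hence $s=t$ and $u=w$. Consequently:

**(∗)** During $[0,\tau]$, a perturbation given by Lemma 6 for $w$ is felt only at the node $w$ of $\Omega$, and only at times in $I$.

By adding such perturbations, we can prescribe their data independently for the different $w$.

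**Step 1: the zero of $\Phi$ is nondegenerate.** Let $V^\Omega\subset P^\Omega$ consist of the vectors that vanish at the steady nodes. It is invariant under $\sigma$ and under the linearised flow $E^\Omega(t,s)$ along $X$. We have
$$D_f\Phi\,g=\int_0^\tau E^\Omega(\tau,t)\,g^\Omega(X(t))\,dt .$$
Let $v\in V^\Omega$, and let $\chi$ be a bump function in $I$ with integral $1$. By (α) and (∗) we can arrange that $g^\Omega(X(t))=\chi(t)E^\Omega(t,\tau)v$ on $[0,\tau]$. So $\operatorname{im}D_f\Phi\supset V^\Omega$.

On $P^\Omega/V^\Omega$, the map $D_\xi\Phi$ induces $e^{\tau A_0}-\mathrm{Id}$, where $A_0$ is the Jacobian of the steady subnetwork. This is invertible by Theorem A(a). So $D\Phi$ is onto, and by Lemma 1 so is $D_{(\xi,t)}\Phi$. Its kernel is then spanned by $(\dot X(0),0)$.

Restrict $\xi$ to the rational coordinate hyperplane through $X(0)$ chosen above. The derivative in $(\xi,t)$ becomes invertible, and there are only countably many such restricted maps.

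Let $\mathcal H$ be the set of zeros $(h,\xi,t)$ for which $D\phi_h^{Nt}(\iota\xi)$, acting on $P^G$, has at most one eigenvalue on the unit circle, counted with algebraic multiplicity. This set is relatively open. By Lemma 2, it now suffices to find a law $g$ such that $g^\Omega$ vanishes along $X$ and $x$ is hyperbolic for $f+sg$ for all small $s\ne0$.

**Step 2: a consensus coupling.** For nonconstant $w\in\Omega$, let $J_w$ be the set of slots $j$ with $w_j$ nonconstant. It contains $0$. For $t\in I$ define
$$B_w(t)(v_0,\dots,v_k)=-v_0+\frac{\dot w(t)}{|J_w|}\sum_{j\in J_w}\frac{\langle\dot w_j(t),v_j\rangle}{|\dot w_j(t)|^2}.$$
Then $B_w\dot z_w=0$. The formula is unchanged by reordering the inputs, and it commutes with time translation.

Let $\chi\ge0$ be a bump function in $I$ with integral $1$, extended $\tau$-periodically. Apply (β) to each $\chi B_w$ and add the resulting laws. By (∗) we obtain a law $g$ such that, for all $t$,
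$$g^\Omega(X(t))=0,\qquad Dg^G(x(t))=\chi(t)L(t).$$
Here $L(t)$ is defined for $t\in I+\tau\mathbb Z$. Its rows at steady nodes vanish. At a moving node $c$ it is given by
$$(L(t)v)_c=-v_c+\dot x_c(t)\sum_{d\text{ moving}}Q_{cd}\,\frac{\langle\dot x_d(t),v_d\rangle}{|\dot x_d(t)|^2},$$
where $Q_{cd}$ is the proportion of the moving entries of $(c_0,\dots,c_k)$ that equal $d$.

The matrix $Q$ is stochastic, and its closed communicating classes are the pacemakers. There is exactly one. So, as $s\to\infty$, the matrix $e^{s(Q-\mathrm{Id})}$ converges to a projection onto the constant vectors.

Let $V\subset P^G$ consist of the vectors that vanish at the steady nodes. For $v\in V$ write $v_c=\alpha_c\dot x_c(t)+v_c^\perp$, with $v_c^\perp\perp\dot x_c(t)$. Then $L(t)$ acts as $Q-\mathrm{Id}$ on $\alpha$ and as $-\mathrm{Id}$ on $v^\perp$. Therefore
$$e^{sL(t)}|_V\ \text{ converges to a projection onto }\mathbb R\dot x(t)\quad\text{as }s\to\infty.\tag{3}$$

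**Step 3: from strong to weak coupling.** For $f+sg$, the variational equation along $x$ is
$$\dot v=\big(Df^G(x(t))+s\chi(t)L(t)\big)v .$$
Its monodromy over $[0,T]$ preserves $V$ and fixes $\dot x(0)$. The induced map on $P^G/V$ is independent of $s$, and is hyperbolic by Theorem A(a). Let $M_\chi(s)$ be the induced map on $V/\mathbb R\dot x(0)$.

Fix $s$ and let the support of $\chi$ in $I$ shrink to $t_0$. By Gronwall's inequality the monodromy converges to
$$E(T,t_{N-1})\,e^{sL(t_{N-1})}\cdots E(t_1,t_0)\,e^{sL(t_0)}\,E(t_0,0),$$
where $t_k=t_0+k\tau$ and $E$ is the unperturbed linearised flow. By (3), the map that this product induces on $V/\mathbb R\dot x(0)$ tends to $0$ as $s\to\infty$. So we can choose first $s_*$ and then $\chi$ such that $\|M_\chi(s_*)\|<1$.

With this $\chi$ fixed, the function
$$d(s)=\det\big(\mathrm{Id}-M_\chi(s)\otimes M_\chi(s)\big)$$
is entire, and $d(s_*)\ne0$. Hence $d(s)\neq0$ for all small real $s\ne0$. An eigenvalue $\lambda$ of the real matrix $M_\chi(s)$ on the unit circle would give the eigenvalue $\lambda\bar\lambda=1$ of its tensor square. So $x$ is hyperbolic for these $s$, as required.

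### 5.3 Without twins there is only one pacemaker

Suppose that $x$ has period $T$, no twins, and two pacemakers $C_1,C_2$. Let $U_i$ be the set of nodes upstream of $C_i$. By §5.2, $x^i=x|_{U_i}$ is hyperbolic. So its monodromy $M_i$ over $[0,T]$ satisfies
$$\dot x^i(0)\notin\operatorname{im}(M_i-\mathrm{Id}).\tag{4}$$

Make the construction at the start of §5.2 for $x^1$, but apply Lemma 6 with the whole solution $x$. Use (α) with $b=\chi\dot w$ for each $w\in W_{C_1}$. The resulting law satisfies $g^{U_1}(x^1(t))=\chi(t)\dot x^1(t)$. Since $C_1,C_2$ are not twins, it also satisfies $g^{U_2}(x^2(t))=0$.

Apply Lemma 1 to $\phi_h^t(\xi)-\xi$ on $P^G$, and project to $U_1$ and $U_2$. We obtain vectors $v_i$ and a single number $\delta$ with
$$(M_1-\mathrm{Id})v_1+\delta\,\dot x^1(0)=\Big(\int_0^T\chi\Big)\dot x^1(0),\qquad (M_2-\mathrm{Id})v_2+\delta\,\dot x^2(0)=0 .$$
By (4), the first equation gives $\delta>0$ and the second gives $\delta=0$. This is a contradiction.

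Every periodic orbit has a pacemaker, and a unique pacemaker has no twin. So §§5.1–5.3 prove Theorem A(b). ∎

**Remark.** The nondegenerate zero in Step 1 persists under perturbation. So all synchrony and phase relations between the nodes of $x$ are rigid, and they are generated by the automorphism $\sigma$. If $G$ is strongly connected, then $\Omega=W_C$ is the quotient of $G$ by synchrony. The description of phase patterns by cyclic symmetries of the quotient [GRW, St] therefore applies, generically, to every periodic orbit of such a network.

## 6. Connecting orbits: proof of Theorem A(c)

We use the following standard facts about a connecting solution $x$ (see [HPS, PM]). Put $A(t)=Df^G(x(t))$.

1. There are solutions $y^\pm$ on $\gamma^\pm$ with $x(t)-y^\pm(t)\to0$ as $t\to\pm\infty$.
2. Solutions of $\dot v=Av$ tangent to $W^s(\gamma^+)$ are bounded as $t\to+\infty$. Solutions of $\dot\psi=-A^{\mathsf T}\psi$ orthogonal to $W^s(\gamma^+)$ decay exponentially as $t\to+\infty$. The same holds for $W^u(\gamma^-)$ as $t\to-\infty$.
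3. The stable and unstable manifolds of the continuations of $\gamma^\pm$ have local parametrisations $j^s_h,j^u_h$ that are regular maps. By second countability, countably many of these cover all laws and all such manifolds.

Call a waveform *aperiodic* if it is neither periodic nor constant. If $x_c$ is not aperiodic, then $x_c=y_c^\pm$, because the difference is almost periodic and tends to $0$. If $S_Tw=w$, then $S_T$ permutes the finitely many inputs of $w$. So the waveforms that are not aperiodic form an input-closed set.

For waveforms $w,u$ put
$$A_{wu}(t)=\sum_{j:\,w_j=u}\partial_jf(z_w(t)).$$
For an input-closed set $\Omega$ of waveforms, let $\Omega'$ be its aperiodic part. The adjoint variational equation restricts to a closed system on $\Omega'$:
$$(\mathcal L\psi)_u:=\dot\psi_u+\sum_{w\in\Omega'}A_{wu}^{\mathsf T}\psi_w=0\qquad(u\in\Omega').\tag{5}$$
Below, *decaying* means exponentially decaying as $t\to\pm\infty$.

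**Lemma 7.** *Let $\Omega$ be a finite waveform network whose tautological solution $X$ is connecting. Every decaying solution $\psi$ of (5) satisfies*
$$\sum_{\theta:\ S_\theta w\in\Omega'}\psi_{S_\theta w}(t-\theta)=0\qquad(w\in\Omega',\ t\in\mathbb R).\tag{6}$$

*Proof.* Take $g$ from Lemma 6(α), applied to $X$, $w$ and some $b$. We first show that
$$\dot v=A(t)v+g^\Omega(X(t))\tag{7}$$
has a solution bounded on $\mathbb R$.

Write $X(0)=j^u_f(\eta)=j^s_f(\zeta)$. Differentiating $\phi^t_{f+\varepsilon g}(j^u_{f+\varepsilon g}(\eta))$ at $\varepsilon=0$ gives a solution $v^-$ of (7). Since $g^\Omega$ vanishes near $\gamma^-$, the local unstable manifold does not depend on $\varepsilon$. So for $t\ll0$, $v^-$ is a homogeneous solution tangent to $W^u$, and is bounded. In the same way we obtain a solution $v^+$ bounded for $t\ge0$.

Lemma 1, applied to $j^u_h(\eta)-j^s_h(\zeta)$, gives
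$$v^-(0)-v^+(0)\in T_{X(0)}W^u+T_{X(0)}W^s .$$
After adding tangent homogeneous solutions, $v^-$ and $v^+$ therefore match. This gives a bounded solution $v$.

Let $H=\Omega\setminus\Omega'$. The solution $X|_H=y^+|_H$ is a hyperbolic critical element of $H$. If it is constant, this is Theorem A(a). Otherwise its multipliers are among those of $\gamma^+$. The forcing in (7) vanishes on $H$, so the bounded solution $v|_H$ is a multiple of $\dot X|_H$. Subtracting that multiple of $\dot X$, we may assume that $v|_H=0$.

Since $w$ is aperiodic, Lemma 6 shows that $g(z_u(t))=b(t+\theta)$ if $u=S_\theta w$, and that $g(z_u(t))=0$ if $u$ is not a translate of $w$. Therefore
$$0=\int_{\mathbb R}\frac d{dt}\langle\psi,v|_{\Omega'}\rangle\,dt=\int_{\mathbb R}\Big\langle\sum_\theta\psi_{S_\theta w}(t-\theta),\,b(t)\Big\rangle dt .$$
So (6) holds for a dense set of times, and hence for all times. ∎

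Now let $x$ be a connecting solution without twin pacemakers, and put $\Omega=\{x_c:c\in G\}$. By Proposition 3, $\iota$ identifies $P^\Omega$ with $\Delta(x)$, and $X$ is a connecting solution. Let $\psi$ be a solution of the adjoint equation on $\Omega$ that is orthogonal to both invariant manifolds. It is decaying. We must show that it is zero.

It suffices to show that $\psi$ vanishes on $\Omega'$. Its remaining components then solve a linear equation with periodic or constant coefficients, and such an equation has no nonzero decaying solution.

**Nodes downstream of a nonperiodic pacemaker.** If $c$ is such a node, Lemma 4 shows that $x_c$ is aperiodic and that no other translate of $x_c$ lies in $\Omega$. So (6) reads $\psi_{x_c}=0$.

The remaining nodes form an input-closed set $G_0$. If there is no periodic pacemaker, all nodes of $G_0$ are steady and we are done.

**The network of translates.** A periodic pacemaker of $x$ is also a pacemaker of $y^+$. By §5.1 there is only one, say $C$. Write $\Lambda_C=\tau\mathbb Z$, and put
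$$\Omega_m=\{S_{k\tau}x_c:c\in G_0,\ |k|\le m\},\qquad\Omega_\infty=\bigcup_m\Omega_m .$$

The tautological solution of $\Omega_m$ is asymptotic to the periodic solutions $Y^\pm$ with components $S_{k\tau}y^\pm_c$. Every nonconstant waveform in $\Omega_m$ is downstream of the strongly connected set $W_C$, on which $Y^\pm$ is moving. At all other nodes $Y^\pm$ is steady. So $Y^\pm$ has exactly one pacemaker, and is hyperbolic by Theorem A(b). Thus Lemma 7 applies to every $\Omega_m$.

Let $\mathcal K$ be the space of decaying solutions of (5) on $\Omega'_\infty$ that have only finitely many nonzero components. The set $\Omega_0$ is input-closed, and $\psi$ vanishes on $\Omega\setminus\Omega_0$. So $\psi|_{\Omega_0'}$, extended by zero, lies in $\mathcal K$. It remains to prove that $\mathcal K=0$.

**Descent.** The shift $S_\tau$ generates a free action of $\mathbb Z$ on $\Omega_\infty'$. Choose orbit representatives $w^1,\dots,w^n$. For a family $\varphi=(\varphi_u)_{u\in\Omega'_\infty}$, write
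$$\varphi^i_k(t)=\varphi_{S_{k\tau}w^i}(t-k\tau).$$
Define an operator $\mathsf S$ by $(\mathsf S\varphi)_{S_\tau u}(t)=\varphi_u(t+\tau)$. Equivalently, $(\mathsf S\varphi)^i_{k+1}=\varphi^i_k$. Since $A_{S_\tau w,S_\tau u}(t)=A_{wu}(t+\tau)$, the operators $\mathsf S$ and $\mathcal L$ commute. Both preserve finiteness of support.

Suppose that $\mathcal K\ne0$. Choose a nonzero $\varphi\in\mathcal K$ whose support in the index $k$ lies in an interval of least possible length. By Lemma 4, the translates of $w^i$ in $\Omega_\infty$ are exactly the $S_{k\tau}w^i$. So Lemma 7, applied to a large $\Omega_m$, gives
$$\sum_k\varphi^i_k=0\qquad\text{for every }i .$$
Put $\eta^i_k=\sum_{l\le k}\varphi^i_l$. Then $\eta$ is decaying, its support lies in a strictly shorter interval, and $(\mathrm{Id}-\mathsf S)\eta=\varphi$. In particular $\eta\neq0$. Also
$$(\mathrm{Id}-\mathsf S)\mathcal L\eta=\mathcal L\varphi=0 .$$
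A finitely supported $\mathsf S$-invariant family is zero, so $\mathcal L\eta=0$. Thus $\eta\in\mathcal K$, contradicting the choice of $\varphi$. This proves Theorem A(c). ∎

## 7. Proof of Theorem B

**Parts (i) and (iii) for $r=\infty$.** Let $f$ be generic, and let $x$ be a solution with twin pacemakers $C_1,C_2$. Say $x_c=S_\theta x_d$ with $c\in C_1$ and $d\in C_2$. Comparing the nonconstant waveforms upstream of the two sides gives $W_{C_1}=S_\theta W_{C_2}$.

Neither pacemaker is upstream of the other, and all other nodes of $U$ are steady. So replacing $x$ by $S_\theta x$ on $C_2$ gives another solution on $U$. By Proposition 3 its synchrony colouring is balanced, and this colouring makes $C_1,C_2$ a twin pair.

If $x$ is periodic, the waveforms in $W_{C_1}$ form a nonconstant periodic solution of an autonomous ODE. The pair then has dimension at least $2$. Theorem A now gives (i) and (iii).

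**Finite $r$.** Smooth laws are dense among $C^r$ laws, so the laws with the required properties are dense. They also form a $G_\delta$ set, for the usual reason. The nonhyperbolic equilibria $(f,\xi)$ and the nonhyperbolic periodic points $(f,\xi,T)$ form $F_\sigma$ sets. So do the non-transverse intersections $x$ inside a given $\Delta$ with $\Delta(x)=\Delta$, in each of countably many pairs of charts of invariant manifolds, because these charts depend $C^1$-continuously on the $C^1$ law. Projection along a σ-compact factor preserves $F_\sigma$ sets.

**Part (ii).** Extend the colouring of the twin pair by giving each node outside $U$ its own colour. It remains balanced. Let $\bar G$ be the quotient network, whose nodes are the colours. Its state space is the corresponding synchrony space. The set $K$ of colours of $C_1$ is strongly connected in $\bar G$.

Choose $p\in P^{\bar G}$ with pairwise distinct node states. The input points of $p$ are distinct, and the stabiliser of $\pi_qp$ fixes the whole image of $\pi_q$. By (F), any vector field whose $q$-component depends only on $\pi_q\xi$ is realised near $p$ by a law.

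Use coordinates centred at $p$. Either some node of $K$ has dimension at least $2$, or $K$ contains a directed cycle through at least two nodes. In both cases there are scalar coordinates $y_1,\dots,y_\ell$ on $K$, with $\ell\ge2$, for which we may prescribe
$$\dot y_1=\mu y_1-y_\ell-y_1^3,\qquad \dot y_j=\mu y_j+y_{j-1}-y_j^3\quad(2\le j\le\ell).$$
Let every other coordinate satisfy $\dot y=-y$.

The linear part of the displayed system is a normal matrix with simple eigenvalues $\mu+e^{i\pi(2k+1)/\ell}$. A Hopf bifurcation occurs at $\mu=-\cos(\pi/\ell)$. There are no quadratic terms, so the first Lyapunov coefficient is a negative multiple of $\sum_j|v_j|^4$, where $v$ is the critical eigenvector. For slightly larger $\mu$ there is therefore a small hyperbolic periodic orbit on $\bar G$.

This orbit persists for all $C^1$-close laws, and some colour in $K$ is moving on it. The colours of $U\setminus(C_1\cup C_2)$ form an input-closed set on which the flow near $p$ is a contraction. So these colours are steady. On the corresponding periodic orbit of $G$, both $C_1$ and $C_2$ are pacemakers. By §5.1 that orbit is not hyperbolic. ∎

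## 8. Sharpness of Theorem A(c)

**Transversality can only be relative.** This phenomenon is well known; see [AADF]. Take two identical scalar nodes, each an input of the other. Let $f(x_1,x_2)=1-s^2+sd$, where $s=(x_1+x_2)/2$ and $d=(x_1-x_2)/2$. Then $\dot s=1-s^2$ and $\dot d=sd$. The planar saddle connection in the synchrony space $d=0$ persists for all nearby laws, and it is not transverse in the plane.

**Twin pacemakers can destroy relative transversality.** Take scalar node spaces and three types. Type $O$ has no inputs. Types $A$ and $B$ have two distinguishable inputs. Put
$$f_O(u)=1-u^2,\qquad f_A(y,u,u')=uy+u'-\tfrac13,\qquad f_B(y,u,u')=uy+u'-\tfrac12 .$$

First let two $O$-nodes drive one node of type $A$ or $B$, and let $a=\frac13$ or $\frac12$ accordingly. The equilibrium with $u=u'=-1$ has a two-dimensional unstable manifold. The equilibrium with $u=u'=1$ has a two-dimensional stable manifold. Along $u=\tanh t$ and $u'=\tanh(t+\theta)$ we have
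$$\frac d{dt}(y\operatorname{sech}t)=(u'-a)\operatorname{sech}t .$$
So the gap between the two manifolds at $t=0$ is $m(\theta)-\pi a$, where
$$m(\theta)=\int_{\mathbb R}\tanh(t+\theta)\operatorname{sech}t\,dt .$$
We have $m(0)=0$, $m'>0$ and $m(+\infty)=\pi$. Hence there is a transverse connection at a delay $\alpha$ for type $A$ and at a delay $\beta$ for type $B$, with $0<\alpha<\beta$. For every $C^1$-close law these connections persist, with nearby delays.

Now take four $O$-nodes $1,2,3,4$. Add two $A$-nodes with inputs $(1,2)$ and $(3,4)$, and two $B$-nodes with inputs $(1,3)$ and $(2,4)$. Run the heteroclinic solution of $f_O$ on nodes $1,2,3,4$ with the shifts
$$0,\quad\alpha,\quad\beta,\quad\alpha+\beta .$$
Each driven node sees the delay it needs. So every nearby law has a connecting solution $x$ on this network.

The four $O$-nodes have distinct states, which forces $\Delta(x)=\mathbb R^8$. The stable and unstable manifolds both have dimension $4$, and they share the orbit of $x$. So they are not transverse.
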